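\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wk}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Non-Perturbative Construction of the Broken-Hermiticity Sector of the
$(g\phi^{4}+h\phi^{6})_{1+1}$ Field Theoretic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first-order calculation by Shalaby suggested that the real
$(g\phi^{4}+h\phi^{6})_{1+1}$ model has a $PT$ symmetric phase with an
imaginary condensate. We construct the corresponding theory without
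approximation by integrating between the Stokes wedges centered at $60^\circ$
and $120^\circ$. Although the gradient term has the wrong sign in these wedges,
we prove that the normal-ordered lattice theory has a continuum limit on any
rectangular torus, for all $g$ and all $h>0$. For almost all real couplings its
condensate is purely imaginary and non-zero. At weak coupling with $g>0$ and
$2g^2>3hm^2$, the condensate, mass and vacuum energy agree with the imaginary
solution of the gap equations. At fixed lattice spacing and large $g$ we also
find a representation with positive weights, which bounds the condensate away
from zero uniformly in the volume. The reality of the whole spectrum and the
infinite-volume limit of the continuum theory remain open.
\end{abstract}
\maketitle

Non-Hermitian Hamiltonians became serious candidates for quantum theory when
Bender and Boettcher found $PT$ symmetric families with real spectra \cite{BB},
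a property later proved in Refs.~\cite{DDT,Shin}. Two routes lead from a real
spectrum to a probability interpretation. One constructs a $C$ operator
\cite{BBJ}, and the other a positive metric \cite{Most}. Both presuppose that
the theory exists, and in field theory this has to be settled first.

Even a real Lagrangian can define a non-Hermitian theory. For instance,
$p^2+x^6$ has a second real spectrum if the eigenfunctions are required to decay
in a $PT$ symmetric pair of complex wedges. Garc\'ia, Guralnik and Guralnik
observed that inequivalent complex contours give different solutions of the same
Dyson--Schwinger equations \cite{GGG}. Bender and Klevansky conjectured that the
$PT$ symmetric contours of $\phi^{4n+2}$ models define distinct physical field
theories, and supported this with truncated Dyson--Schwinger equations
\cite{BK}.

Another instance is the $(g\phi^4+h\phi^6)_{1+1}$ model. Its Gaussian gap
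equations \cite{SR} have a solution with an imaginary condensate, which was
called spurious in Ref.~\cite{Ji}. Shalaby proposed that it is a $PT$ symmetric
phase in which Hermiticity is broken \cite{Sh1}, and later carried the
calculation to second order \cite{Sh2}. More recent work on complex contours
includes lattice and tensor network formulations of the $-\phi^4$ model
\cite{Law,HK} and variational calculations \cite{Rom}. To our knowledge, the
non-Hermitian $\phi^6$ theory has not been shown to exist without a cutoff in
any dimension greater than one.

Is there, then, an actual field theory behind the imaginary solution? In this
letter we show that there is. We first state the results, and then prove them by
deforming the functional integral along the solution of a nonlinear elliptic
equation.

Let $\T$ be a torus of sides $L_1,L_2$. Halving both sides $j$ times divides it
into $4^j$ \emph{cells} of generation $j$. The $n$th lattice has a site at the
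center of each cell of generation $n$. We identify lattice fields with step
functions, so that $\int$ and $\|\cdot\|_r$ refer to $\T$, while $\nabla$ and
$\Delta$ are the nearest-neighbor gradient and Laplacian. Fix $m>0$ and
$0<\hbar\le1$, and put $R=-\Delta+m^2$ and $\|f\|_H^2=\int fRf$ for real $f$. Let
$X$ be the centered Gaussian field with covariance $R^{-1}$, and let
$c_n=\Ex X(z)^2$. Normal ordering with respect to $m$ means
$\wk{Q}=\exp(-\frac12\hbar c_n\partial_\phi^2)Q$. The action is
\begin{equation}
S(\phi)=\frac12\int\phi R\phi+\int\wk{Q(\phi)},\qquad
Q=g\phi^4+h\phi^6+\sum_{k=0}^5\lambda_k(z)\phi^k ,
\end{equation}
where the sources $\lambda_k$ are smooth complex functions. We write
$V=\frac12m^2\phi^2+Q$.

Shifting a Hermitian field by an imaginary constant, as in Ref.~\cite{Sh1}, only
translates the real contour. By Cauchy's theorem this changes no expectation
value, so it cannot produce an imaginary condensate. We integrate instead, at
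every site, from left to right along
\begin{equation}
\Gamma=\{s+i\sqrt{1+3s^2}:\ s\in\mathbb R\},\qquad
Z_n=\frac{\int_\Gamma e^{-S(\phi)/\hbar}\prod_z d\phi_z}
{\int_{\mathbb R}e^{-\|x\|_H^2/2\hbar}\prod_z dx_z}.
\end{equation}
The ends of $\Gamma$ lie in the wedges of half-width $\pi/12$ around
$\arg\phi=\pi/3$ and $2\pi/3$. This is the pair of Ref.~\cite{BK}, up to complex
conjugation. The difficulty is that $\re\phi^2<0$ throughout these wedges, so
the real part of the gradient term is unbounded below.

\st{Theorem 1} \emph{For $h$ in a complex neighborhood of $(0,\infty)$, all
$g\in\mathbb C$ and all sources, $Z=\lim_nZ_n$ exists. The convergence is
locally uniform in $g$, $h$ and any finite-dimensional family of sources. Hence
$Z$ is holomorphic, and its derivatives, the unnormalized Green functions, are
the limits of those on the lattice. They satisfy the Dyson--Schwinger equations
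$Z\langle\int(-\phi\Delta f+f\,\wk{V'(\phi)})\rangle=0$ for smooth $f$. For real
$g,h$ and zero sources, $Z$ is real and $Z\langle\phi\rangle$ is imaginary.}

\st{Theorem 2} \emph{Let $g,h>0$, $2g^2>3hm^2$ and $\lambda_k=0$. Put}
\begin{equation}\label{saddle}
\kappa=\sqrt{g^2-\tfrac32hm^2},\qquad b^2=\frac{g+\kappa}{3h},\quad b>0,\qquad
M^2=V''(ib)=8\kappa b^2 .
\end{equation}
\emph{Then, in the continuum theory, as $\hbar\to0$ and for every smooth $f$,}
\begin{equation}\label{semi}
e^{|\T|V(ib)/\hbar}Z\Big\langle e^{\int f(\phi-ib)/\sqrt\hbar}\Big\rangle
\longrightarrow
\frac{\exp\big[\frac12\int f(-\Delta+M^2)^{-1}f\big]}
{\dett\big(1+(M^2-m^2)R^{-1}\big)^{1/2}},
\end{equation}
\emph{where $\dett(1+T)=\det[(1+T)e^{-T}]$. The moments converge too. In
particular, $Z>0$ for small $\hbar$, and $\langle\phi\rangle\to ib$.}

\st{Corollary} \emph{Let $\hbar=1$ and $\lambda_k=0$. Outside a closed set of
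measure zero in the half-plane $g\in\mathbb R$, $h>0$, we have $Z\ne0$, and
$\langle\phi\rangle$ is purely imaginary and non-zero.}

\pf Both $Z$ and $Z\langle\phi\rangle$ are real-analytic on the half-plane.
Rescaling $\phi$ maps $(g,h,\hbar)$ to $(\hbar g,\hbar^2h,1)$, so by Theorem 2
neither vanishes identically. \eop

The last result concerns large volumes at a fixed cutoff, in any dimension.

\st{Theorem 3} \emph{On a finite graph, let
$S=\sum_z(\frac12\mu\phi_z^2+g\phi_z^4+h\phi_z^6)
-\sum_{\{z,z'\}}J_{zz'}\phi_z\phi_{z'}$, with real coefficients, $h>0$,
$J_{zz'}\ge0$ and $2g^2\ge3h\mu$. Then $\int_\Gamma e^{-S}\prod d\phi_z>0$, and
every $\langle\phi_z\rangle$ is imaginary, with}
\begin{equation}\label{airy}
\operatorname{Im}\langle\phi_z\rangle\ge
\frac{\sqrt\pi\,a(0)}{\int_0^\infty s^{-1/2}a(s)\,ds}>0,\qquad
a(s)=e^{-gs/3h}\operatorname{Ai}\Big(\frac{s+g^2/3h-\mu/2}{(3h)^{1/3}}\Big).
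\end{equation}
\emph{The bound is independent of the graph and of $J$.}

\medskip
We begin the proofs of Theorems 1 and 2 by choosing a better contour.
Field-dependent deformations are a familiar tool against sign problems
\cite{ABBW}. The one needed here must undo the wrong sign of the gradient term
on all length scales at once.

Fix $h,b,\kappa>0$ and write
\[
V=V_0+V_1,\qquad V_0=h(\phi^2+b^2)^3-\kappa(\phi^2+b^2)^2 .
\]
For Theorem 1 we take $b=\kappa=1$, and we allow an extra term $\lambda_6\phi^6$
in $Q$ with a small complex constant $\lambda_6$. For Theorem 2 we take the
values (\ref{saddle}), for which $V_1$ is the constant $V(ib)$.

Constants $C,c>0$ do not depend on $n$, $\hbar$ or the fields. They are uniform
for bounded $g$ and for sources bounded in $C^1$. We use the lattice Sobolev,
Poincar\'e, Gagliardo--Nirenberg and Rellich theorems, which follow uniformly in
$n$ from piecewise linear interpolation.

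With $\eta=4\kappa b^3$, define
\begin{align*}
p(x)&=(x^2+b^2)\big[3h(x^2+b^2)+24hx^2+4\kappa\big]+8\kappa x^2,\\
G(y)&=3hy^4+4\kappa y^2+\eta/b,\qquad q(y)=G(y)-\eta/y .
\end{align*}
Note that $p(0)=q(b)$. For a real lattice field $x$, we seek $y>0$ such that
\begin{equation}\label{ell}
-\Delta y=\big(\wk{p(x)}-q(y)\big)y .
\end{equation}
We shall use Picone's identity. If $\|\nabla f\|_2^2=\sum w_{zz'}(f_z-f_{z'})^2$,
summed over the bonds, then for any $y>0$
\begin{equation}\label{picone}
\|\nabla f\|_2^2=\int f^2\,\frac{-\Delta y}{y}+D(f),\qquad
D(f)=\sum w_{zz'}y_zy_{z'}\Big(\frac{f_z}{y_z}-\frac{f_{z'}}{y_{z'}}\Big)^2 .
\end{equation}

\st{Lemma 1} \emph{Equation (\ref{ell}) has a unique positive solution $y=Y(x)$,
which is smooth in $x$. Its derivative is $A^{-1}B$, where $B=\wk{p'(x)}\,y$ and}
\[
A=R+W\ge c,\qquad W=(yG)'(y)-\wk{p(x)}-m^2 .
\]
\emph{Moreover $Z_n=\Ex I(\sqrt\hbar X)$, where}
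\begin{equation}\label{I}
I(x)=\cJ\exp\Big\{-\frac1\hbar\Big[S(x+iy)-\frac12\|x\|_H^2\Big]\Big\},\qquad
\cJ=\det(1+iA^{-1}B).
\end{equation}

\pf Put $L=-\Delta-\wk{p(x)}$, so that (\ref{ell}) reads $(L+G(y))y=\eta$. This
is the Euler equation of a coercive functional that does not increase under
$y\to|y|$. It therefore has a solution $y\ge0$. At a zero of $y$ the equation
would give $-\Delta y=\eta>0$, which is impossible, so $y>0$.

By (\ref{picone}), $L+q(y)\ge0$, and hence $L+G(y)\ge0$. For two solutions, test
the difference of their equations with $f=y_1-y_2$:
\begin{equation}\label{uniq}
0=\sum_{i=1,2}\int f\big(L+G(y_i)\big)f
+\int\big(G(y_1)-G(y_2)\big)(y_1^2-y_2^2).
\end{equation}
As $G$ is strictly increasing, $y_1=y_2$ (compare Ref.~\cite{BO}). Since
$A=L+q(y)+\eta/y+yG'(y)\ge c$, the implicit function theorem gives the
derivative.

Now fix $n$ and $\hbar$, and let $|x|=\max_z|x_z|\to\infty$. At a maximum of $y$
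we have $q(y)\le\wk{p(x)}$, so $y=O(|x|)$. At every site $-\Delta y/y$ is bounded
above, so $y_z^4\ge9x_z^4-O(|x|^2)$. Also, (\ref{ell}) gives
$y_z(9x_z^4-y_z^4)=O(|x|^3)$. Together these imply $y_z=\sqrt3|x_z|+o(|x|)$.

On the linear homotopy from $Y(x)_z$ to $\sqrt{1+3x_z^2}$ we therefore have
$\phi_z^6=64x_z^6+o(|x|^6)$, and all derivatives of the homotopy grow at most
polynomially. The form $e^{-S/\hbar}\prod d\phi_z$ is closed, so Stokes' theorem
moves the integral to the contour $\phi=x+iY(x)$. \eop

To bound $I$ we use the formula of Bou\'e and Dupuis \cite{BD}, as Barashkov and
Gubinelli did for Hermitian models \cite{BG}. We need only its consequence
\begin{equation}\label{BD}
\log\Ex e^{F(\sqrt\hbar X)}\le
\Ex\sup_v\Big[F(\sqrt\hbar X+v)-\frac{\|v\|_H^2}{2\hbar}\Big],
\end{equation}
valid for bounded measurable $F$, with $v$ running over real fields. From now on
$x=\sqrt\hbar X+v$ and $y=Y(x)$. Let $\Xi_k=\wk{(\sqrt\hbar X)^k}$, so that
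$\wk{F(x)}=\sum_k\Xi_kF^{(k)}(v)/k!$ for polynomials $F$.

Let $P_j$ be the average over cells of generation $j$. With $\delta=1/400$, put
\[
\cN=1+\sum_{k=1}^6\sum_{j\ge0}2^{-\delta j}\hbar^{-k/2}\|P_j\Xi_k\|_\infty,
\qquad \nu=1+\sqrt\hbar\,\cN .
\]
The variable $\cN$ does not depend on $\hbar$. The covariance of $X$ is only
logarithmically singular, so a cell average of $\hbar^{-k/2}\Xi_k$ has variance
at most $C(1+j)^k$. By hypercontractivity,
$\hbar^{-k/2}\|P_j\Xi_k\|_\infty$ has $L^r(\Ex)$ norm at most
$C_r4^{j/r}(1+j)^3$. Thus all moments of $\cN$ are bounded uniformly in $n$.

We measure the size of the fields by
\[
K=1+\|v\|_H+\|y\|_H,\qquad \ell=1+\|v\|_6+\|y\|_6,\qquad
\Theta=K^2+\ell^6,\qquad \Omega=\nu^2K^{1/20}.
\]
Counting exponents gives
\begin{equation}\label{count}
\Omega\ell^5+(\Omega\ell^4)^{6/5}\log(2\nu K)\le C\nu^3\Theta^{7/8}.
\end{equation}
Write $\|f\|_{1,1}=\|f\|_1+\|\nabla f\|_1$ and
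$\|f\|_{H^{-s}}=\|R^{-s/2}f\|_2$. We say that $F$ has \emph{degree $r$} if it is
a fixed finite sum of terms $\Xi_kf$, $0\le k\le6$, in which $f$ is a smooth
coefficient times a monomial in $v,y$ of degree at most $r$.

\st{Lemma 2} \emph{For $1\le k\le6$ and any lattice function $f$,}
\begin{equation}\label{pair}
\Big|\int\Xi_kf\Big|\le C\hbar^{k/2}\cN\|f\|_{1,1},\qquad
\Big|\int(\Xi_k-P_j\Xi_k)f\Big|\le C\nu2^{-j/2}\|f\|_{1,1}.
\end{equation}
\emph{If $F$ has degree $r$, $1\le r\le5$, then
$\|F\|_{H^{-1/2}}\le C\nu K^5$. Furthermore $F=F_1+F_2$, with
$\|F_1\|_{6/r}\le C\Omega\ell^r$ and $\|F_2\|_{H^{-1/2}}\le C$. In particular,
$|\int F|\le C\Omega\ell^r$.}

\pf The increment $\xi_i=(P_i-P_{i-1})\Xi_k$ is bounded by
$2\hbar^{k/2}\cN2^{\delta i}$ and has mean zero on cells of generation $i-1$.
Poincar\'e's inequality gives
$|\int\xi_if|\le C\hbar^{k/2}\cN2^{(\delta-1)i}\|\nabla f\|_1$. Summing over $i$
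yields (\ref{pair}).

If $f$ is one of the monomials in $F$, the Sobolev inequality gives
$\|f\|_2\le CK^5$ and $\|f\psi\|_{1,1}\le CK^5\|\psi\|_H$. Hence
\[
\|\xi_if\|_2\le C\nu K^52^{\delta i},\qquad
\|\xi_if\|_{H^{-1}}\le C\nu K^52^{(\delta-1)i}.
\]
Interpolating and summing over $i>j$, we obtain
$\|(\Xi_k-P_j\Xi_k)f\|_{H^{-1/2}}\le C\nu K^52^{-j/4}$. The case $j=0$ gives the
bound on $F$. To split $F$, take the least $j$ with $2^{j/4}\ge\nu K^5$, and form
$F_1$ by replacing each $\Xi_k$ with $P_j\Xi_k$. For this $j$ we have
$\|P_j\Xi_k\|_\infty\le2\Omega$. \eop

We can now see why (\ref{ell}) was chosen. Introduce
\[
w=v^2+b^2,\qquad d=y^2-w,\qquad \tau^2=y^2+w,\qquad \rho=\wk{p(x)}-p(v).
\]
Then $\rho$ has degree $3$, and $-\Delta y/y=U+\rho$, where
\begin{equation}\label{U}
U=p(v)-q(y)=24hv^2w+8\kappa v^2-d(3h\tau^2+4\kappa)-\eta(1/b-1/y).
\end{equation}
Since $(v+iy)^2+b^2=-d+2ivy$ and $y^2=w+d$,
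\[
\re V_0(v+iy)=-hd^3-\kappa d^2+4v^2(w+d)(3hd+\kappa).
\]
Subtracting $\frac12dU$ cancels the polynomial terms linear in $d$:
\begin{align*}
\re V_0-\tfrac12dU={}&d^2\big(\kappa+12hv^2+\tfrac32h\tau^2-hd\big)
+4\kappa v^2w-2\kappa b^2v^2\\
&+\frac{\eta v^2}{2y}+\frac\eta2(y^2-b^2)\Big(\frac1b-\frac1y\Big).
\end{align*}
The last term is non-negative, and $d\le\tau^2$. Applying (\ref{picone}) to $v$,
to $y$ and to the constant $b$ gives
$\|\nabla v\|_2^2-\|\nabla y\|_2^2=D(v)+D(b)-\int d(U+\rho)$. Consequently
\begin{equation}\label{key}
\tfrac12\|\nabla v\|_2^2-\tfrac12\|\nabla y\|_2^2+\re\int V_0(v+iy)
\ge\cE-\tfrac12\int d\rho ,
\end{equation}
where
\[
\cE=\frac12D(v)+\int\Big[d^2\Big(\kappa+\frac h2\tau^2\Big)+2\kappa v^2w
+\frac{\eta v^2}{2y}\Big]\ge0 .
\]

The sextic part of $\cE$ vanishes when $y=|v|$, so positivity alone does not
control large fields. For such fields, however, (\ref{ell}) is close to
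$-\Delta y=24hy^5$, which has no positive solution in two dimensions. The next
lemma makes this obstruction quantitative. It starts from the test function
method of Ref.~\cite{MP}.

\st{Lemma 3} \emph{If $u\ge0$ is a lattice function and
$f=-\Delta u-24hu^5$, then $\int u^6\le C\big(1+\int|f|^{6/5}\big)$.}

\pf Let $f^*$ be the Hardy--Littlewood maximal function of $f$. Let $\sigma$ be
a cell of generation $j\le n$, and call $r=2^{-j}$ its size. Choose
$0\le\chi\le1$, equal to one on $\sigma$ and supported in the tripled cell, with
$|\Delta\chi|\le Cr^{-2}$. By convexity,
$-\Delta\chi^2\le-2\chi\Delta\chi\le Cr^{-2}\chi^{2/5}$. Testing the equation
with $\chi^2$ and using H\"older's inequality gives
\[
24h\int\chi^2u^5\le Cr^{-2/5}\Big(\int\chi^2u^5\Big)^{1/5}+\int\chi^2|f| .
\]
Hence
\begin{equation}\label{test}
\int_\sigma u^5\le C_1r^{-1/2}+C_1r^2\inf_\sigma f^* .
\end{equation}

Fix $0<\epsilon<1$, and call $\sigma$ \emph{heavy} if
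$\int_\sigma u^5>\epsilon r^{-1/2}$. Choose $N$ with $C_12^{-N/2}\le\epsilon/2$.
If $\sigma$ is heavy and $r\le2^{-N}$, apply (\ref{test}) to its ancestor of size
$2^Nr$ and absorb the first term. If $r>2^{-N}$, apply (\ref{test}) to $\sigma$
itself. In either case a heavy cell satisfies
\begin{equation}\label{heavy}
r^{-5/2}+r^{-2}\int_\sigma u^5\le C_\epsilon\big(1+\inf_\sigma f^*\big).
\end{equation}

Starting from $\T$, subdivide heavy cells, stopping at generation $n$. On a heavy
cell of the resulting partition $u$ is constant, and (\ref{heavy}) gives
$u^6\le C_\epsilon(1+f^*)^{6/5}$. On any other cell of the partition, the
Gagliardo--Nirenberg inequality gives
\[
\int_\sigma u^6\le C\int_\sigma u^5\,
\Big[\|\nabla u\|_{L^2(\sigma)}+\Big(r^{-2}\int_\sigma u^5\Big)^{1/5}\Big]
\le C\epsilon\|\nabla u\|_{L^2(\sigma)}^2+Cr^{-1}.
\]
Such a cell is either $\T$ or has a heavy parent, so
$r^{-1}\le C_\epsilon\int_\sigma(1+f^*)^{6/5}$ by (\ref{heavy}). Summing over the
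partition and using the maximal theorem, we find
\[
\int u^6\le C\epsilon\|\nabla u\|_2^2+C_\epsilon\Big(1+\int|f|^{6/5}\Big).
\]
Finally $\|\nabla u\|_2^2=24h\int u^6+\int fu\le C\int u^6+\int|f|^{6/5}$, and we
take $\epsilon$ small. \eop

\st{Lemma 4} \emph{For all real $X$ and $v$, we have
$\Theta\le C(\cE+\nu^{24})$, with $C$ independent of $V_1$.}

\pf Since $w^2=y^4-d\tau^2$, Eq.~(\ref{U}) gives
$|Uy-24hy^5|\le C(|d|+1)\tau^3$. Split $\rho y=F_1+F_2$ by Lemma 2 with $r=4$,
and let $\psi=R^{-1}F_2$. The Schwarz inequality in momentum space gives
$\|\psi\|_\infty\le C\|F_2\|_{H^{-1/2}}\le C$. The function
$u=y-\psi+\|\psi\|_\infty$ satisfies $y\le u\le y+C$ and
$-\Delta u=Uy+F_1+m^2\psi$. Therefore
\[
|\Delta u+24hu^5|\le C\big(|d|\tau^3+\tau^4+|F_1|\big).
\]
By H\"older's inequality, $\int(|d|\tau^3)^{6/5}\le C\cE^{3/5}\ell^{12/5}$. Also
$v^6\le C(y^6+d^2\tau^2)$. Lemma 3 and (\ref{count}) now give
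\[
\ell^6\le C\big(\cE+\cE^{3/5}\ell^{12/5}+\nu^3\Theta^{7/8}\big),
\qquad\text{so}\qquad \ell^6\le C\big(\cE+\nu^3\Theta^{7/8}\big).
\]
For the gradients, use $\|\nabla y\|_2^2=\int(U+\rho)y^2$ and
$\|\nabla v\|_2^2=D(v)+\int(U+\rho)v^2$. The singular term $\eta v^2/y$ is
controlled by $\cE$, and $\rho y^2$ and $\rho v^2$ have degree $5$. Thus
$K^2\le C(\cE+\ell^6+\Omega\ell^5)$. Altogether
$\Theta\le C(\cE+\nu^3\Theta^{7/8})$, and Young's inequality finishes the proof.
\eop

We turn to the Jacobian. For a function $F$, put $T_F=R^{-1/2}FR^{-1/2}$, and let
$S_r$ denote the Schatten classes. The eigenvalues of $R$ are uniformly
comparable to $\langle\mathbf k\rangle^2=1+|\mathbf k|^2$, and
$\sum_{\mathbf k'}\langle\mathbf k'\rangle^{-3/2}
\langle\mathbf k-\mathbf k'\rangle^{-3/2}\le C\langle\mathbf k\rangle^{-1}$.
Hence
\begin{equation}\label{HS}
\|R^{-3/8}FR^{-3/8}\|_{S_2}\le C\|F\|_{H^{-1/2}},\qquad
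\pm F\le\tfrac12R+C\|F\|_{H^{-1/2}}^4 .
\end{equation}
The second bound, for real $F$, follows from the first by Young's inequality. The
Kato--Seiler--Simon inequality \cite{Simon} gives
\begin{equation}\label{KSS}
\|T_F\|_{S_{6/5}}\le\big\||F|^{1/2}R^{-1/2}\big\|_{S_{12/5}}^2\le C\|F\|_{6/5},
\end{equation}
because $\sum\langle\mathbf k\rangle^{-12/5}$ converges.

\st{Lemma 5} \emph{We have $\|(1+T_W)^{-1}\|\le C(\nu K^5)^4$ and
$0\le\log|\cJ|\le C\nu^3\Theta^{7/8}$.}

\pf Both $W$ and $B$ have degree $4$. By (\ref{HS}) and Lemma 2,
$R\le2A+C(\nu K^5)^4$. Since $A\ge c$, the first claim follows.

Let $\Sigma(T)=\sum_i\min(s_i,s_i^2)$, where $s_i$ are the singular values of
$T$. Ky Fan's inequality $s_{2i-1}(T_1+T_2)\le s_i(T_1)+s_i(T_2)$ implies
\[
\Sigma(T_1+T_2)\le8\big(\|T_1\|_{S_{6/5}}^{6/5}+\|T_2\|_{S_2}^2\big).
\]
Splitting $W$ and $B$ by Lemma 2, and using (\ref{HS}) and (\ref{KSS}), we get
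$\Sigma(T_W)+\Sigma(T_B)\le C(\Omega\ell^4)^{6/5}$.

With $E=(1+T_W)^{-1/2}$, we have $|\cJ|^2=\prod_i\big(1+s_i(ET_BE)^2\big)\ge1$.
The number $N$ of eigenvalues of $T_W$ below $-\frac12$ is at most
$4\Sigma(T_W)$. Since $s_{N+1}(E)\le\sqrt2$, we have
$s_{2N+i}(ET_BE)\le2s_i(T_B)$. The first $2N$ singular values are at most
$C(\nu K^5)^5$. Therefore $\log|\cJ|\le CN\log(2\nu K)+2\Sigma(T_B)$, and
(\ref{count}) applies. \eop

\noindent\emph{Proof of Theorem 1.} Put
$\Psi=\hbar\log|I(x)|-\frac12\|v\|_H^2$. From (\ref{I}) and (\ref{key}),
\begin{equation}\label{Psi}
\Psi\le-\cE+\frac12\int d\rho-\re\int V_1(v+iy)
-\re\sum_{k=1}^6\frac1{k!}\int\Xi_kQ^{(k)}(v+iy)+\hbar\log|\cJ| .
\end{equation}
Apart from $\lambda_6(v+iy)^6$, all the displayed integrands have degree $5$.
Lemmas 2 and 5 give $\Psi\le-\cE+C|\lambda_6|\ell^6+C\nu^3\Theta^{7/8}$. By Lemma
4, if $|\lambda_6|$ is below a threshold independent of $g$ and the sources, then
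\begin{equation}\label{stab}
\Psi\le-c\,\Theta+C\nu^{24}.
\end{equation}
Since $\|v\|_H^2\le\Theta$, we may apply (\ref{BD}) to truncations of
$(1+\epsilon)\max(\log|I|,0)$ with a small $\epsilon>0$. Monotone convergence
gives, at fixed $\hbar$,
\begin{equation}\label{UI}
\sup_n\Ex\,|I(\sqrt\hbar X)|^{1+\epsilon}<\infty .
\end{equation}

It remains to show that $I(\sqrt\hbar X)$ converges in probability, so we now set
$v=0$. As $V_0(iy)$ is bounded above, (\ref{key}) gives
$\cE\le C\nu^3\Theta^{7/8}$. Lemma 4 then yields
\begin{equation}\label{v0}
\Theta\le C\nu^{24}\qquad(v=0).
\end{equation}

Two terms in $I$ diverge separately. The cross term of the gradient is
$i\int xy\,(\wk{p(x)}-q(y))$, by (\ref{ell}), and $\cJ$ contains the factor
$\exp(i\operatorname{Tr}T_B)=\exp(ic_n\int B)$. The divergences cancel, as in
Ramer's formula \cite{Ramer}, because
$x\,\wk{p(x)}-\hbar c_n\wk{p'(x)}=\wk{xp(x)}$. We obtain
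\begin{equation}\label{ren}
I=\frac{\dett(1+T_W+iT_B)}{\dett(1+T_W)}
\exp\Big\{\frac1\hbar\Big[\frac12\|\nabla y\|_2^2-\int\wk{\Pi(x,y)}\Big]\Big\}.
\end{equation}
Here normal ordering acts on $x$, and $\Pi$ is the polynomial
\[
\Pi(x,y)=ixy\big(p(x)-q(y)\big)+V(x+iy)-\tfrac12m^2x^2 .
\]

By the standard lattice approximation of the free field \cite{GRS}, the fields
$X$ can be realized on one probability space so that every cell average of every
$\Xi_k$ converges in mean square. The moment bounds above then show that $\cN$
converges too. So any subsequence has a further subsequence along which, almost
surely, $\cN$ is bounded and every $P_j\Xi_k$ converges. Fix such a sample.

By (\ref{pair}), $\int\Xi_kf_n$ converges whenever $f_n$ converges in $L^1$ and
is bounded in $\|\cdot\|_{1,1}$. The same Poincar\'e estimate defines each
limiting $\Xi_k$ as a continuous functional on $W^{1,1}(\T)$. That space contains
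all finite products of $H^1$ functions.

By (\ref{v0}), a subsequence of the $y$'s converges in every $L^r$, $r<\infty$,
to a non-negative $H^1$ function. The relations $(L+G(y))y=\eta$ and
$L+G(y)\ge0$ pass to the limit on smooth test functions, and extend to $H^1$ by
continuity. Identity (\ref{uniq}) then shows that the limit is unique. Thus $y$
converges, and its limit is determined by the limiting $\Xi_k$. It follows that
$\int\wk{\Pi}$ converges, as does $\|\nabla y\|_2^2=\int(\wk{p(x)}-q(y))y^2$.

Likewise, every Fourier matrix element of $T_W$ and $T_B$ converges. By
(\ref{HS}), the entries with a momentum larger than $N$ have Hilbert--Schmidt
norm $O(N^{-1/4})$, uniformly in $n$. Both matrices therefore converge in $S_2$,
where $\dett$ is continuous \cite{Simon}. By Lemma 5 the denominator in
(\ref{ren}) has a non-zero limit. So $I$ converges in probability, and $Z_n$
converges by (\ref{UI}). That bound is locally uniform in the parameters, so
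Vitali's theorem gives locally uniform convergence.

On the lattice, the Dyson--Schwinger equations follow by integration by parts.
They involve derivatives of $Z_n$ in the sources only. They pass to the limit by
(\ref{UI}) and Cauchy's estimate, since the lattice Laplacian of a smooth $f$
converges in $C^1$. Finally, $\Gamma$ is invariant under $\phi\to-\bar\phi$. For
real $g,h$ this gives $\overline{Z(\lambda_k)}=Z((-1)^k\bar\lambda_k)$, which
proves the last assertion. \eop

\noindent\emph{Proof of Theorem 2.} Subtract $V(ib)$ from $Q$ and add the source,
so that $V_1=-\sqrt\hbar f(\phi-ib)$. We allow complex $f$. The left side of
(\ref{semi}) is then $\lim_n\Ex I$. We claim that
\begin{equation}\label{small}
\Psi\le-c\|v\|_H^2+C\hbar\cN^{26}.
\end{equation}
If $\sqrt\hbar\,\cN>1$, this follows from (\ref{stab}), because then
$\nu^{24}\le C\hbar\cN^{26}$. It also follows from (\ref{stab}) if $\nu\le2$ and
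$\Theta$ exceeds a large constant.

In the remaining case $\nu$ and $K$ are bounded. By (\ref{picone}),
\[
\|\nabla v\|_2^2=D(v)+\int\frac{\eta v^2}{y}+\int\big(\wk{p(x)}-G(y)\big)v^2 .
\]
Since $\|v\|_2^2\le C\cE$, the second bound in (\ref{HS}) gives
$\|v\|_H^2\le C\cE$. Also $b|y-b|\le|d|+v^2$, so $\|y-b\|_2^2\le C\cE$.

We now estimate (\ref{Psi}) using (\ref{pair}). The terms containing $\Xi_k$ with
$k\ge2$, the product of the source with $\Xi_1$, and $\hbar\log|\cJ|$ are all at
most $C\hbar\cN$. The other terms containing $\Xi_1$ are odd in $v$, so they are
at most $C\sqrt\hbar\,\cN\|v\|_H$. The term $V_1$ contributes at most
$C\sqrt{\hbar\cE}$. Thus $\Psi\le-\cE+C\cN(\sqrt{\hbar\cE}+\hbar)$, which proves
(\ref{small}). By (\ref{BD}), the bound (\ref{UI}) now holds uniformly in
$\hbar$.

Next set $v=0$ and $u=y-b$. Equation (\ref{ell}) becomes
$-\Delta u+y(q(y)-q(b))=\rho y$, where $\rho$ contains only $\Xi_2$ and $\Xi_4$.
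Test it with $u$, and use $y(q(y)-q(b))u\ge\eta u^2/b$ and (\ref{pair}). The
result is $\|u\|_H\le C\hbar\cN K$.

Restrict to an event on which $\cN$ is bounded. By (\ref{v0}),
$\|u\|_H=O(\hbar)$, uniformly in $n$. Since $p'$ is odd, $B$ contains only
$\Xi_1$ and $\Xi_3$, and the proof of Lemma 2 gives
$\|B\|_{H^{-1/2}}=O(\sqrt\hbar)$. So the ratio of determinants in (\ref{ren})
tends to one. Apart from the source, $\Pi$ is $\frac12(M^2-m^2)x^2$ plus
monomials $x^ku^l$ with $k+2l\ge3$, which contribute $O(\hbar^{3/2})$. Therefore
\[
I-\exp\Big[-\frac{M^2-m^2}2\int(X^2-c_n)+\int fX\Big]\longrightarrow0
\]
in probability, uniformly in $n$. Because $M^2>0$, the exponential is also
bounded in some $L^{1+\epsilon}$. Its expectation is a Gaussian integral, which
tends to the right side of (\ref{semi}) as $n\to\infty$. Vitali's theorem in the
strength of the source gives the convergence of the moments. \eop

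Theorem 3 rests on a different idea. Positive dual representations are known for
some $PT$ symmetric actions on the real contour \cite{MO}. For the contour
$\Gamma$ we use the integral of Sabot, Tarr\`es and Zeng \cite{STZ}, in the form
given by Letac and Weso{\l}owski (Theorem 2.2 of Ref.~\cite{LW}). Let
$H_\beta=2\operatorname{diag}(\beta)-J$ on a graph with $N$ sites. For
$\theta_z>0$ and $\sigma_z\ge0$, their formula is
\begin{equation}\label{STZ}
\int_{H_\beta>0}e^{-\frac12\theta\cdot H_\beta\theta
-\frac12\sigma\cdot H_\beta^{-1}\sigma}\frac{d\beta}{\sqrt{\det H_\beta}}
=\Big(\frac\pi2\Big)^{N/2}\frac{e^{-\sigma\cdot\theta}}{\prod_z\theta_z}.
\end{equation}

\noindent\emph{Proof of Theorem 3.} On the domain of integration $\beta_z>0$.
Hence (\ref{STZ}) extends analytically in $r_z=\theta_z^2$ to $\re r_z>0$. Put
$\phi=i\theta$. On $\Gamma$ we have $\re\theta>0$ and $\re r\ge1$, and $r$ runs
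from $e^{i\pi/3}\infty$ to $e^{-i\pi/3}\infty$.

Use (\ref{STZ}) to represent
$\exp(-\sum J_{zz'}\theta_z\theta_{z'}-\sigma\cdot\theta)$. The integrals converge
absolutely, and each site leaves the factor
\[
\int_\Gamma\theta\,e^{hr^3-gr^2+(\mu/2-\beta)r}\,d\phi
=\frac1{2i}\int_{e^{-i\pi/3}\infty}^{e^{i\pi/3}\infty}
e^{hr^3-gr^2+(\mu/2-\beta)r}\,dr .
\]
The shift $r\to r+g/3h$ shows that this is a positive constant times $a(\beta)$.
Hence, with $C'>0$,
\begin{equation}\label{pos}
\int_\Gamma e^{-S+i\sigma\cdot\phi}\prod_zd\phi_z
=C'\int_{H_\beta>0}e^{-\frac12\sigma\cdot H_\beta^{-1}\sigma}
\prod_za(\beta_z)\,\frac{d\beta}{\sqrt{\det H_\beta}} .
\end{equation}
The condition $2g^2\ge3h\mu$ keeps the argument of the Airy function
non-negative. There $\operatorname{Ai}$ is positive and log-concave, and so is
$a$. Thus (\ref{pos}) at $\sigma=0$ is positive and defines a probability law for
$\beta$.

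Condition on all the variables except $\beta_z$. By the Schur complement formula,
$H_\beta>0$ means that $s=\beta_z-\beta_*>0$, for some $\beta_*\ge0$ depending on
the others. Moreover $(H_\beta^{-1})_{zz}=1/2s$, and $s$ has density proportional
to $s^{-1/2}a(\beta_*+s)$. By log-concavity, $a(\beta_*+s)/a(s)$ decreases in
$s$. So $s$ is stochastically largest when $\beta_*=0$, and for $t\ge0$
\[
\langle e^{it\phi_z}\rangle=\Ex\,e^{-t^2/4s}\le
\frac{\int_0^\infty e^{-t^2/4s}s^{-1/2}a(s)\,ds}{\int_0^\infty s^{-1/2}a(s)\,ds}.
\]
Both sides are real and equal to one at $t=0$. Take the right derivative there,
using $\int_0^\infty(1-e^{-t^2/4s})s^{-1/2}ds=\sqrt\pi\,t$. This gives
(\ref{airy}). \eop

Let us compare these results with the effective potential. To leading order in
$\hbar$, the gap equations of Refs.~\cite{Ji,Sh1} reduce to $V'(\phi_0)=0$ and
$M^2=V''(\phi_0)$. Their only non-zero imaginary solutions with $M^2>0$ are
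$\phi_0=\pm ib$. These are selected by $\Gamma$ and by its complex conjugate. By
Theorem 2 the free energy density is real at small $\hbar$, and equals
\[
-\frac{\hbar\log Z}{|\T|}=V(ib)
+\frac{\hbar}{2|\T|}\log\dett\big(1+(M^2-m^2)R^{-1}\big)+o(\hbar).
\]
On a large torus the coefficient of $\hbar$ tends to
$[M^2-m^2-M^2\ln(M^2/m^2)]/8\pi$. This is the order-$\hbar$ term of the
normal-ordered effective potential. The imaginary solution is therefore not
spurious. However, it belongs to a separate quantization of the same Lagrangian.
Hermiticity and the $Z_2$ symmetry are broken by the choice of wedges, and not by
a transition within the Hermitian theory.

Some questions are left for future work. The constants in Theorems 1 and 2 depend
on the torus. Theorem 3 applies to our lattice model in every volume once $g$ is
large enough, but the required size of $g$ grows as the spacing shrinks. We have
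thus not removed the two cutoffs together. Nor have we proved that all excited
energies are real, or constructed a $C$ operator.

In conclusion, the broken-Hermiticity sector of the $(g\phi^4+h\phi^6)_{1+1}$
model, previously known through truncated calculations, exists on the torus as a
Euclidean field theory without an ultraviolet cutoff. It is $PT$ symmetric,
solves the Dyson--Schwinger equations of the real Lagrangian, and has a non-zero
imaginary condensate for almost all couplings. This also establishes, for the
sextic model in two dimensions and finite volume, the existence of the second
family proposed by Bender and Klevansky.

\end{document}
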